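\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Multiplicity for the nonlocal Liouville equation]{Multiplicity for the nonlocal Liouville equation in $\R$ without smallness or non-degeneracy}
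\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(-\Delta)^{\frac12}u=K(x)e^u$ in $\R$, where $K$ is non-constant and has finite one-sided limits at every point of $[-\infty,+\infty]$. We prove that it has at least as many solutions as the harmonic extension of $K$ has critical points with non-negative critical value, counted with multiplicity. The function $K$ may be far from a constant, may change sign, and is subject to no non-degeneracy condition. The bound is attained, and the restriction on the critical values cannot be relaxed. For $K=1+\e\kappa$, with $\kappa$ merely bounded and $\e$ small, we show that $m$ distinct solutions bifurcate from each critical point of multiplicity $m$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a lower bound for the number of solutions to the nonlocal Liouville equation
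\begin{equation}\label{L}\tag{L}
(-\Delta)^{\frac12}u=K(x)e^u\quad\mbox{in }\R,
\end{equation}
where $K\in L^\infty(\R)$ is given. Geometrically, \eqref{L} asks for a flat conformal metric on the half-plane $\R^2_+$ whose boundary has geodesic curvature $K$. It is thus the one-dimensional Nirenberg problem. The equation also describes solitons of the Calogero--Moser derivative NLS, as explained by Ahrend \& Lenzmann \cite{AL22}.

When $K\equiv1$, the solutions with $e^u\in L^1(\R)$ are exactly the \emph{bubbles}
$$
\U_{\mu,\xi}(x):=\log\frac{2\mu}{\mu^2+(x-\xi)^2},\qquad \xi\in\R,\ \mu>0,
$$
see \cite[Theorem 1.8]{DMR15}. From now on, a \emph{solution} of \eqref{L} is a distributional solution that differs from a bubble by a bounded function. Such solutions correspond to metrics on the closed disk with no corner, and they satisfy $\int_\R Ke^u\,dx=2\pi$.

Our results are expressed through the harmonic extension
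$$
\Gamma_K(\xi,\mu):=\frac1\pi\int_\R\frac{K(\xi+\mu y)}{1+y^2}\,dy,\qquad(\xi,\mu)\in\R^2_+ .
$$
If $K$ is not constant, the critical points of $\Gamma_K$ are the zeros of the non-trivial holomorphic function $\partial_\xi\Gamma_K-i\partial_\mu\Gamma_K$. The \emph{multiplicity} of a critical point is its order as a zero. Non-degenerate critical points are those of multiplicity one.

Battaglia, Cozzi, Fern\'andez \& Pistoia \cite{BCFP} considered $K=1+\e\kappa$ with $\kappa\in C^{1,\alpha}(\R)\cap L^\infty(\R)$. They proved that each non-degenerate critical point of $\Gamma_\kappa$ produces a solution when $\e$ is small. We show that the count survives for curvatures of any size and for degenerate critical points. Our only hypothesis is the following:
\begin{equation}\label{H}\tag{H}
K\mbox{ has finite one-sided limits at every point of }[-\infty,+\infty].
\end{equation}
It holds, for instance, if $K$ is continuous with finite limits at $\pm\infty$, or has bounded variation.

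\begin{theorem}\label{main}
Let $K$ be non-constant and satisfy \eqref{H}. Then the number of distinct solutions of \eqref{L} is at least the number, finite or infinite, of critical points of $\Gamma_K$ in $\{\Gamma_K\ge0\}$, counted with multiplicity.
\end{theorem}

If $K\ge0$, every critical point of $\Gamma_K$ counts. As an application we strengthen \cite[Theorem 1.4]{BCFP}. Under the hypotheses below, that theorem gives $N$ solutions for each term of a sequence $\kappa_j\to\kappa$, with $\e$ small depending on $j$.

\begin{corollary}\label{cor}
Let $\kappa\in C^2(\R)$ be such that $\kappa$, $\kappa''$ and $(1+|x|^{2+\beta})\kappa'$ are bounded for some $\beta\in(0,1)$. Assume that $x\kappa'(x)<0$ for large $|x|$ and that $\int_\R x\kappa'\,dx<0$. Suppose that the stationary points of $\kappa$ are non-degenerate and consist of $N+1$ global maxima and $N$ global minima. Then \eqref{L} with $K=1+\e\kappa$ has at least $N$ solutions for every $\e>0$ such that $K\ge0$.
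\end{corollary}

In the perturbative regime we can dispense with \eqref{H} and also locate the solutions. The next result extends \cite[Theorem 1.1]{BCFP} to all bounded $\kappa$ and all critical points.

\begin{theorem}\label{pert}
Let $\kappa\in L^\infty(\R)$ be non-constant and let $(\xi_\star,\mu_\star)$ be a critical point of $\Gamma_\kappa$ of multiplicity $m$. There exist $\e_0,C>0$ such that, for $\e\in(0,\e_0]$, equation \eqref{L} with $K=1+\e\kappa$ has at least $m$ distinct solutions $u=\U_{\mu,\xi}+\phi$ with
$$
|(\xi,\mu)-(\xi_\star,\mu_\star)|\le C\e^{\frac1m}\quad\mbox{and}\quad\|\phi\|_{L^\infty(\R)}\le C\e .
$$
\end{theorem}

Finally, the count in Theorem \ref{main} is optimal, the sign condition is sharp, and the theorem has no converse.

\begin{proposition}\label{sharp}
There are smooth functions $K$ satisfying \eqref{H} with each of the following properties.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
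\item Given $N\ge1$: $K>0$, $\Gamma_K$ has exactly $N$ critical points, all non-degenerate, and \eqref{L} has exactly $N$ solutions.
\item Given $\delta>0$: $\sup K>0$, $\Gamma_K$ has a critical value larger than $-\delta\sup K$, and \eqref{L} has no solution.
\item $K>0$, $\Gamma_K$ has no critical point, and \eqref{L} has a solution.
\end{enumerate}
\end{proposition}

\begin{remark}
Hypothesis \eqref{H} enters only in the compactness statement of Lemma \ref{compact}. We do not know whether Theorem \ref{main} holds for every $K\in L^\infty(\R)$. In that generality we only prove Theorem \ref{pert}.
\end{remark}

Non-perturbative existence results for \eqref{L} are usually stated on the disk. They go back to Chang \& Liu \cite{CL96}, who used Morse theory. Symmetric curvatures are treated in \cite{LH05}, and flow methods in \cite{Ge20,St24}. The result closest to Theorem \ref{main} is due to Ruiz \cite{Ru}, who also allows for a Gaussian curvature. In the flat case he obtains a solution when the curvature is positive and of class $C^2$ on $\S^1$, and its harmonic extension has a critical point in the open disk but none on $\S^1$. The last condition excludes blow-up and lets him compute the Leray--Schauder degree. We remove it, together with smoothness and positivity, so that even the existence statement in Theorem \ref{main} is, to our knowledge, new. Moreover, a degree counts distinct solutions only when their local indices are under control, whereas we assume nothing about the solutions.

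The proof of Theorem \ref{main} is variational. Solutions are critical points of a functional $F$ whose restriction to the bubbles is $\Gamma_K$. Compactness fails only where the deficit $d$ in the Lebedev--Milin inequality tends to zero. Instead of analyzing blow-up, we fill in the thin tube $\{d<\eta\}$ around the bubbles by a penalization. Each critical point of $\Gamma_K$ then gives rise to one-dimensional homology classes in the superlevel sets, as many as its multiplicity. Two facts turn these classes into solutions. First, each solution creates at most one class, by the centering argument of Weinstock \cite{We54} and Hersch \cite{He70}. Second, the wall of the tube creates none, because $F$ has no constrained local maximum on $\{d=\eta\}$ with positive multiplier. This second fact, Proposition \ref{key}, is the main new ingredient. Its proof uses an inequality of G\'erard \& Grellier \cite{GG10}.

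\subsection*{Organization of the paper}
Section \ref{s2} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. We set up the problem on the circle in Subsection \ref{ss1}, study the second variation in Subsection \ref{ss2}, prove compactness in Subsection \ref{ss3}, penalize in Subsection \ref{ss4}, and count solutions in Subsection \ref{ss5}. Theorem \ref{pert} is proved in Section \ref{s3}. The examples of Section \ref{s4} establish Proposition \ref{sharp}.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{s2}

\subsection{The variational problem on the circle}\label{ss1}

Let $z=e^{i\theta}$ be the variable on $\S^1=\partial\D$ and let $dm=d\theta/2\pi$. We write $\av f:=\int f\,dm$, and $f_n$ for the Fourier coefficients of $f$. The half-Laplacian $\Lambda$ on $\S^1$ multiplies $f_n$ by $|n|$. Recall that
\begin{equation}\label{douglas}
\Lambda f(z)=2\,\mathrm{P.V.}\!\int\frac{f(z)-f(\zeta)}{|z-\zeta|^2}\,dm(\zeta),\qquad
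[f]^2:=\av{\bar f\Lambda f}=\iint\frac{|f(z)-f(\zeta)|^2}{|z-\zeta|^2}\,dm\,dm .
\end{equation}

The Cayley map $\Psi(w)=\frac{w-i}{w+i}$ sends $\R^2_+$ onto $\D$. Put $k:=K\circ\Psi^{-1}$ and $\gamma:=\Gamma_K\circ\Psi^{-1}$, so that $\gamma$ is the harmonic extension of $k$. On $\R$ we have $|\Psi'|=e^{\U_{1,0}}$ and $(-\Delta)^{\frac12}(v\circ\Psi)=|\Psi'|(\Lambda v)\circ\Psi$. Hence $u=\U_{1,0}+v\circ\Psi$ is a solution of \eqref{L} if and only if $v$ is a bounded solution of
\begin{equation}\label{circle}
\Lambda v+1=ke^v\quad\mbox{on }\S^1 .
\end{equation}
(No distribution supported at $z=1$ can appear in \eqref{circle}, as it would make $v$ unbounded.)

We work in the real Hilbert space $\HH:=H^{\frac12}(\S^1)/\R$, with norm $[\,\cdot\,]$. For $v\in\HH$ set
$$
p=p_v:=\frac{e^v}{\av{e^v}},\qquad \rho=\rho_v:=\Lambda v+1,
$$
and define
$$
d(v):=\tfrac12[v]^2+\av v-\log\av{e^v},\qquad h(v):=\av{kp},\qquad F(v):=e^{-d(v)}h(v).
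$$
For every $q<\infty$, the map $v\mapsto p_v\in L^q$ is smooth and sends weakly convergent sequences to strongly convergent ones. So $d$, $h$ and $F$ are smooth, and
\begin{equation}\label{first}
d'(v)\varphi=\av{(\rho-p)\varphi},\qquad h'(v)\varphi=\av{(k-h)p\varphi},\qquad F'=e^{-d}(h'-hd').
\end{equation}
Thus $F'(v)=0$ if and only if $h\rho=kp$. In that case, if $F(v)>0$, then $v\in H^1\subset L^\infty$ and $v-\log\av{ke^v}$ solves \eqref{circle}. In this way we identify the solutions of \eqref{circle} with the critical points of $F$ in $\{F>0\}$.

For $a\in\D$ let
$$
g_a(z):=\frac{z+a}{1+\bar az},\qquad P_a:=|(g_a^{-1})'|=\frac{1-|a|^2}{|z-a|^2},\qquad \V_a:=\log P_a .
$$
The functions $\V_a$ are the bubbles on the circle. They satisfy $d(\V_a)=0$, $d'(\V_a)=0$ and
\begin{equation}\label{Fbubble}
F(\V_a)=\gamma(a).
\end{equation}
Since $k$ is not constant, no bubble solves \eqref{circle}. We use the following known facts.
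\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item A M\"obius map $g$ of $\D$ acts on $\HH$ by the affine isometry $v\mapsto v^g:=v\circ g+\log|g'|$, and the action is jointly continuous. We have $p_{v^g}=|g'|\,p_v\circ g$, $\rho_{v^g}=|g'|\,\rho_v\circ g$ and $d(v^g)=d(v)$, see \cite{OPS88,CL96}. Replacing $(v,k)$ by $(v^g,k\circ g)$ leaves $h$ and $F$ unchanged.
\item Call $w$ \emph{balanced} if $\av{zp_w}=0$. For every $v\in\HH$ there is a unique $a=\ba(v)\in\D$ such that $v^{g_a}$ is balanced. The map $\ba$ is continuous and $\ba(\V_a)=a$. This is the conformal barycenter of \cite{DE86}.
\item If $w$ is balanced, then $\log\av{e^w}\le\av w+\frac14[w]^2$, see \cite{OPS88,Wi88}. Equivalently, $[w]^2\le4d(w)$.
\item If $\rho_v=p_v$, then $v$ is a bubble \cite[Theorem 1.8]{DMR15}.
\end{enumerate}
By (F1)--(F3), $d\ge0$ and $d$ vanishes only at the bubbles. With $M:=\|k\|_\infty$ we get $|F|\le Me^{-d}$. Also, if $a=\ba(v)$ and $w=v^{g_a}$, then $F(v)=e^{-d(v)}\av{(k\circ g_a)p_w}$ and $\gamma(a)=\av{k\circ g_a}$. Therefore (F3) gives
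\begin{equation}\label{tube}
\sup_{\{d\le\eta\}}|F-\gamma\circ\ba|\to0\quad\mbox{as }\eta\to0^+ .
\end{equation}

\subsection{The second variation}\label{ss2}

For $v\in H^1$ consider the quadratic form on $\HH$
$$
Q_v(\varphi):=[\varphi]^2-\av{\rho\varphi^2}+\av{\rho\varphi}^2 .
$$
It is well defined because $\av\rho=1$. By (F1), $Q_{v^g}(\varphi\circ g)=Q_v(\varphi)$.

\begin{lemma}\label{hess}
Let $v\in\HH$ and $s\in\R$ satisfy $F'(v)=s\,d'(v)$ and $F(v)+s>0$. Then $v\in H^1$ and
$$
\big(F''(v)-s\,d''(v)\big)[\varphi,\varphi]=-(F(v)+s)\,Q_v(\varphi)-s\,(d'(v)\varphi)^2\quad\mbox{for all }\varphi\in\HH .
$$
\end{lemma}

\begin{proof}
Let $\sigma:=e^d(F+s)=h+se^d>0$. By \eqref{first}, $h'=\sigma d'$, that is, $(k-h)p=\sigma(\rho-p)$. So $\rho\in L^2$ and $v\in H^1$. Normalize $\varphi$ by $\av{p\varphi}=0$. Then
$$
d'\varphi=\av{\rho\varphi},\qquad d''[\varphi,\varphi]=[\varphi]^2-\av{p\varphi^2},\qquad h''[\varphi,\varphi]=\av{(k-h)p\varphi^2}=\sigma\av{(\rho-p)\varphi^2}.
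$$
It remains to insert these in $F''-sd''=e^{-d}\big(h''-\sigma d''+(h-2\sigma)\,d'\otimes d'\big)$.
\end{proof}

The next lemma is the argument of \cite{We54,He70}, which does not need $\rho$ to be positive.

\begin{lemma}\label{hersch}
If $v\in H^1$ is not a bubble, then $Q_v$ takes a negative value. In particular, at every solution of \eqref{circle} the form $F''$ takes a positive value.
\end{lemma}

\begin{proof}
By dominated convergence, the map $a\mapsto\av{\rho\,g_a^{-1}}$ extends continuously to $\overline\D$ and equals $-a$ on $\S^1$. So it vanishes at some $a\in\D$. The function $\varphi=g_a^{-1}$ satisfies $|\varphi|=1$ and $[\varphi]=1$, whence $Q_v(\Re\varphi)+Q_v(\Im\varphi)=0$. If $Q_v\ge0$, both $\Re\varphi$ and $\Im\varphi$ lie in the kernel of $Q_v$, and so $\Lambda\varphi=\rho\varphi$. Since $\Lambda\varphi=P_a\varphi$, we get $\rho=P_a$, that is, $v=\V_a$. The last claim follows from Lemma \ref{hess} with $s=0$.
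\end{proof}

We now show that, near the bubbles, a negative direction can be found tangent to the level set of $d$.

\begin{proposition}\label{key}
There is an absolute constant $\eta_0\in(0,1]$ with the following property. If $v\in H^1$ and $0<d(v)\le\eta_0$, then there exists $\varphi\in\HH$ with $d'(v)\varphi=0$ and $Q_v(\varphi)<0$.
\end{proposition}

\begin{proof}
The statement is M\"obius invariant, so we assume that $v$ is balanced. We also normalize $\av{e^v}=1$, so that $p=e^v$. Since $v$ is not constant, Jensen's inequality gives $\beta:=-\av v>0$.

\smallskip\noindent\emph{Step 1: there is $\lambda\in\overline\D$ such that $\av{(z-\lambda)p(\rho-p)}=0$.}
Let $y=\exp\frac12(v+i\tilde v)=\sum_{j\ge0}y_jz^j$, where $\tilde v$ is the conjugate function. Then $|y|^2=p$, $\sum|y_j|^2=1$ and $\Lambda v=2\Re(zy'/y)$. Hence $\av{p\Lambda v}=2\sum j|y_j|^2$. For $n\ge1$ we have $p_n=\sum_jy_{j+n}\bar y_j$, so $|p_n|^2\le\sum_{j\ge n}|y_j|^2$. Summing over $n$,
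$$
\av{p^2}=1+2\sum_{n\ge1}|p_n|^2\le1+2\sum_jj|y_j|^2=\av{p\rho}.
$$
This is the inequality of \cite{GG10}, and it does not require $v$ to be balanced. Applying it to $v^{g_a}$ and changing variables, we find $\av{|z-a|^2p(\rho-p)}\ge0$ for all $a\in\D$. Letting $|a|\to1$ gives $|\av{zp(\rho-p)}|\le\av{p(\rho-p)}$, and the claim follows.

\smallskip\noindent\emph{Step 2: the test function.}
Set
$$
X:=z-\lambda,\qquad c:=\av{Xp^2}=\av{Xp\rho},\qquad \varphi:=Xp-c .
$$
Then $\av{p\varphi}=\av{\rho\varphi}=0$, so $\Re\varphi$ and $\Im\varphi$ belong to $\ker d'(v)$. It suffices to show that
$$
q:=Q_v(\Re\varphi)+Q_v(\Im\varphi)=[Xp]^2-\av{\rho|X|^2p^2}+|c|^2
$$
is negative. We insert in \eqref{douglas} the identity
$$
|(Xp)(z)-(Xp)(\zeta)|^2=\big(p(z)-p(\zeta)\big)\big((|X|^2p)(z)-(|X|^2p)(\zeta)\big)+p(z)p(\zeta)|z-\zeta|^2
$$
and obtain $[Xp]^2=\av{|X|^2p\Lambda p}+1$. Therefore
\begin{equation}\label{q}
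-q=\big(\av{|X|^2p^2}-1-|c|^2\big)+\av{|X|^2pB},\qquad\mbox{where } B:=p\Lambda v-\Lambda p .
\end{equation}

\smallskip\noindent\emph{Step 3: the two terms in \eqref{q}.}
Let $\vartheta:=\av{(p-1)^2}$ and $c_0:=\av{zp^2}$. As $v$ is balanced, $c_0=\av{z(p-1)^2}$, so $|c_0|\le\vartheta$. We have $c=c_0-\lambda(1+\vartheta)$ and $\av{|X|^2p^2}=(1+|\lambda|^2)(1+\vartheta)-2\Re(\bar\lambda c_0)$. Consequently,
\begin{equation}\label{t1}
\av{|X|^2p^2}-1-|c|^2=\vartheta(1-|\lambda|^2)-|c_0-\lambda\vartheta|^2\ge-4\vartheta^2 .
\end{equation}
For the second term we use the convexity argument of \cite{CC03}. If $v$ is smooth, \eqref{douglas} gives
$$
B(z)=2\int\frac{p(\zeta)-p(z)-p(z)\big(v(\zeta)-v(z)\big)}{|z-\zeta|^2}\,dm(\zeta).
$$
The numerator is non-negative and $|z-\zeta|^2\le4$. Hence
$$
B\ge\tfrac12(1-p+p\log p+\beta p)\ge\tfrac12\beta p .
$$
By approximation, this holds almost everywhere for $v\in H^1$. Since $\av{\bar zXp}=1$, we have $\av{|X|^2p^2}\ge1$, and so
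\begin{equation}\label{t2}
\av{|X|^2pB}\ge\tfrac12\beta .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By Jensen's inequality, $\av{(\sqrt p-1)^2}=2-2\av{e^{v/2}}\le2-2e^{-\beta/2}\le\beta$. The Cauchy--Schwarz inequality then yields
$$
\vartheta^2\le\beta R,\qquad\mbox{where } R:=\av{(p-1)^2(\sqrt p+1)^2}.
$$
By (F3), $[v]^2\le4\eta_0$, so $R<\frac18$ if $\eta_0$ is small enough. From \eqref{q}--\eqref{t2} we conclude that $-q\ge\beta(\frac12-4R)>0$.
\end{proof}

\subsection{Compactness away from the bubbles}\label{ss3}

By a \emph{step function} we mean a function that is constant on an arc of $\S^1$ and on its complement. Constants are included. The first lemma is a form of the Kazdan--Warner obstruction \cite{KW74}.

\begin{lemma}\label{step}
If $w\in\HH$ satisfies $\rho_w=\tilde k\,p_w$ for a step function $\tilde k$, then $w$ is a bubble.
\end{lemma}

\begin{proof}
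We have $w\in H^1$. Let $X\in\operatorname{span}\{1,\cos\theta,\sin\theta\}$. A computation with Fourier series gives $\av{Xw_\theta\Lambda w}=0$, and $\Lambda X_\theta=X_\theta$. Hence
$$
\av{\tilde k\,(Xp_w)_\theta}=\av{\rho_w(Xw_\theta+X_\theta)}=0 .
$$
If $\tilde k$ jumps at two points, this says that $Xp_w$ takes the same value at both. That is impossible if $X$ vanishes at exactly one of them. So $\tilde k$ is constant, it equals $\av{\rho_w}=1$, and (F4) applies.
\end{proof}

\begin{lemma}\label{compact}
Assume \eqref{H}. Let $v_n\in\HH$ and $s_n\ge0$ satisfy, for some $b>0$ and $C>1$,
$$
C^{-1}\le d(v_n)\le C,\qquad F(v_n)+s_n\ge b,\qquad F'(v_n)-s_nd'(v_n)\to0 .
$$
Then $(v_n,s_n)$ has a convergent subsequence in $\HH\times\R$.
\end{lemma}

\begin{proof}
Let $a_n:=\ba(v_n)$, $w_n:=v_n^{g_{a_n}}$, $k_n:=k\circ g_{a_n}$ and $\tau_n:=e^{-d(v_n)}(F(v_n)+s_n)^{-1}\le1/b$. By (F3), $w_n$ is bounded in $\HH$. Along a subsequence, $w_n\rightharpoonup w$, $k_n\to k_\infty$ weakly$^*$ in $L^\infty$, $h(v_n)\to h_\infty$, $\tau_n\to\tau$ and $a_n\to a\in\overline\D$. By \eqref{first} and (F1),
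$$
\Lambda w_n+1-\big(1+\tau_n(k_n-h(v_n))\big)p_{w_n}\to0\quad\mbox{in }H^{-\frac12}.
$$
The last term converges weakly in $L^2$, hence strongly in $H^{-\frac12}$. So $w_n\to w$ in $\HH$ and
$$
\rho_w=\big(1+\tau(k_\infty-h_\infty)\big)p_w,\qquad d(w)\ge C^{-1}.
$$
By Lemma \ref{step}, $\tau>0$ and $k_\infty$ is not a step function. The first fact shows that $s_n$ converges.

Suppose that $|a|=1$. Then $g_{a_n}(z)\to a$ for all $z\ne-a$. Let $I$ be a half-circle with endpoint $a$, and let $k_+$, $k_-$ be the limits of $k$ at $a$ from inside and outside $I$. They exist by \eqref{H}. With $I_n:=g_{a_n}^{-1}(I)$, we have
$$
k_n-k_+\mathbf 1_{I_n}-k_-\mathbf 1_{\S^1\setminus I_n}\to0\quad\mbox{almost everywhere}.
$$
The sets $I_n$ are arcs, so $k_\infty$ is a step function, a contradiction. Thus $a\in\D$, and $v_n$ converges by (F1).
\end{proof}

\subsection{The penalized functional}\label{ss4}

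\begin{proposition}\label{penal}
Assume \eqref{H} and suppose that \eqref{circle} has finitely many solutions. Let $b>0$, and let $\eta\in(0,\eta_0]$ be smaller than the value of $d$ at each solution. Then there is $G\in C^2(\HH)$ such that:
\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item $G\ge F$ on $\HH$, $G=F$ on $\{d\ge\eta\}$, and $G>M+1$ at the bubbles;
\item in $\{b\le G\le M+1\}$, the functional $G$ satisfies the Palais--Smale condition and has finitely many critical points;
\item each of these is either a solution of \eqref{circle}, or a non-degenerate critical point at which $G''$ is positive definite on a two-dimensional subspace.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T>0$ define
$$
G_T:=F+T(\eta-d)_+^3,\qquad s:=3T(\eta-d)_+^2,\qquad\Sigma_T:=\{b/2\le G_T\le M+2\}.
$$
Then $G_T\in C^2(\HH)$ and
\begin{equation}\label{GT}
G_T'=F'-s\,d',\qquad G_T''=F''-s\,d''+6T(\eta-d)_+\,d'\otimes d'.
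\end{equation}
By \eqref{first}, the gradient $\nabla G_T(v)$ equals $-(F+s)v$ plus a compact map, and its derivative equals $-(F+s)\,\mathrm{Id}$ plus a compact operator.

\smallskip\noindent\emph{Step 1: the Palais--Smale condition.}
Where $G_T\le M+2$ we have
\begin{equation}\label{thin}
T(\eta-d)_+^3\le2M+2 .
\end{equation}
Take $T$ so large that this forces $d\ge\eta/2$. On $\Sigma_T$ we have $F+s\ge G_T\ge b/2$, because $\eta\le1$. Moreover $d$ is bounded above on $\Sigma_T$, independently of $T$, since $d\ge\eta$ implies $b/2\le F\le Me^{-d}$. By Lemma \ref{compact}, $G_T$ satisfies the Palais--Smale condition in $\Sigma_T$.

The critical points of $G_T$ in $\Sigma_T\cap\{d\ge\eta\}$ are solutions, so none of them has $d=\eta$. The remaining critical points in $\Sigma_T$ therefore form a compact set $\mathcal K_T\subset\{\eta/2\le d<\eta\}$.

\smallskip\noindent\emph{Step 2: for large $T$, at each point of $\mathcal K_T$ the form $G_T''$ is positive definite on a two-dimensional subspace.}
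Suppose that this fails at $v_n\in\mathcal K_{T_n}$, with $T_n\to\infty$, and let $s_n:=3T_n(\eta-d(v_n))^2$. By \eqref{thin}, $d(v_n)\to\eta$. By Lemma \ref{compact} we may assume that $(v_n,s_n)\to(v,s_\infty)$. Then
$$
d(v)=\eta,\qquad F'(v)=s_\infty d'(v),\qquad F(v)+s_\infty>0 .
$$
No solution has $d=\eta$, so $s_\infty>0$. Consequently,
\begin{equation}\label{big}
6T_n(\eta-d(v_n))=\frac{2s_n}{\eta-d(v_n)}\to+\infty .
\end{equation}
Lemma \ref{hess} and Proposition \ref{key} provide $\varphi\in\ker d'(v)$ with $(F''(v)-s_\infty d''(v))[\varphi,\varphi]>0$. By (F4), there is $\psi$ with $d'(v)\psi=1$. Put
$$
\varphi_n:=\varphi-\frac{d'(v_n)\varphi}{d'(v_n)\psi}\,\psi,
$$
so that $\varphi_n\in\ker d'(v_n)$ and $\varphi_n\to\varphi$. Consider the matrix of $G_{T_n}''(v_n)$ with respect to $(\varphi_n,\psi)$. By \eqref{GT} and \eqref{big}, its first diagonal entry has a positive limit, its off-diagonal entries are bounded, and its second diagonal entry tends to $+\infty$. So it is positive definite for large $n$, a contradiction.

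\smallskip\noindent\emph{Step 3: perturbation.}
Fix such a $T$. We perturb $G_T$ near $\mathcal K_T$, following Marino \& Prodi \cite{MP75}. Choose a closed bounded neighborhood $\mathcal N$ of $\mathcal K_T$ on which $F+s\ge b/4$, $\eta/4\le d\le\eta'$ for some $\eta'<\eta$, and the conclusion of Step 2 holds at every point. Let $\chi$ be a smooth function, bounded together with its gradient, supported in the interior of $\mathcal N$ and equal to $1$ on an open neighborhood $\mathcal N'$ of $\mathcal K_T$.

On $\mathcal N'$ the map $\nabla G_T$ is smooth and Fredholm of index zero. By the Sard--Smale theorem it has arbitrarily small regular values $f\in\HH$. Set
$$
G(v):=G_T(v)-\chi(v)\,(f,v)_{\HH}.
$$
If $f$ is small, then $(i)$ holds, because $G_T-F\ge T(\eta-\eta')^3$ on $\mathcal N$. Also $\{b\le G\le M+1\}\subset\Sigma_T$.

By Step 1, $\nabla G_T$ is bounded away from zero on $\Sigma_T\cap(\mathcal N\setminus\mathcal N')$. For small $f$, so is $\nabla G$. On $\mathcal N'$ we have $\nabla G=\nabla G_T-f$. Hence the critical points of $G$ in $\mathcal N'$ are non-degenerate and have $G''=G_T''$. The structure of $\nabla G_T$ shows that Palais--Smale sequences in $\mathcal N'$ have convergent subsequences. Outside $\mathcal N$ we have $G=G_T$. This proves $(iii)$ and the Palais--Smale condition. The critical set in $\{b\le G\le M+1\}$ is then compact and discrete, hence finite.
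\end{proof}

We use singular homology with real coefficients, and two standard results from \cite[Chapter I, Sections 4 and 5]{Ch93}. Let $I$ be a $C^2$ functional with regular values $t<t'$, satisfying the Palais--Smale condition and having finitely many critical points in $\{t\le I\le t'\}$. The Morse inequalities bound $\dim H_1(\{I\le t'\},\{I\le t\})$ by the sum of the dimensions of the critical groups $C_1(I,v)$ at these points. If $I''(v)$ is Fredholm with Morse index $j$, the shifting theorem gives $\dim C_1(I,v)\le1$ for $j=1$ and $C_1(I,v)=0$ for $j\ge2$.

Take $I=-G$. Solutions have $j\ge1$ by Lemma \ref{hersch}, and the other critical points have $j\ge2$ by $(iii)$. Thus, for all regular values $t<t'$ of $G$ in $[b,M+1]$,
\begin{equation}\label{morse}
\dim H_1\big(\{G\ge t\},\{G\ge t'\}\big)\le\#\{\mbox{solutions $v$ of \eqref{circle} with }t<F(v)<t'\}.
\end{equation}

\subsection{Counting solutions}\label{ss5}

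Let $\zeta\in\D$ be a critical point of $\gamma$ of multiplicity $m=m(\zeta)$, and let $c=\gamma(\zeta)$. For some $\alpha\ne0$,
$$
\gamma(a)=c+\Re\big(\alpha(a-\zeta)^{m+1}\big)+O(|a-\zeta|^{m+2}).
$$
Hence there are $m+1$ short segments $I_j^\zeta=[\zeta,a_j^\zeta]$, $0\le j\le m$, along which $\gamma$ increases strictly. Each sector between two of them contains points arbitrarily close to $\zeta$ where $\gamma<c$.

\begin{lemma}\label{forest}
Let $\zeta$ range over a finite set of critical points of $\gamma$ with the same value $c$. Then the classes $[a_j^\zeta]-[a_0^\zeta]$, $1\le j\le m(\zeta)$, are linearly independent in $H_0(\{\gamma>c\})$.
\end{lemma}

\begin{proof}
Consider the bipartite graph whose vertices are the points $\zeta$ and the components of $\{\gamma>c\}$. Its edges are the segments $I_j^\zeta$, each joining $\zeta$ to the component of $a_j^\zeta$. A non-trivial linear relation among the classes gives a non-zero $1-$cycle, hence a simple loop in the graph. Join the relevant segments by polygonal arcs inside the components. This produces a Jordan curve in $\{\gamma\ge c\}$ that passes through some $\zeta$ along two different segments. By the minimum principle, $\gamma\ge c$ inside the curve. But near $\zeta$ both sides of the curve contain points where $\gamma<c$, a contradiction.
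\end{proof}

\begin{lemma}\label{paths}
Let $\zeta$ and $c$ be as above, with the segments short enough. For $1\le j\le m$ there is a path $\pi_j^\zeta$ in $\{F>c\}$ from $\V_{a_0^\zeta}$ to $\V_{a_j^\zeta}$ that is homotopic in $\{F\ge c\}$, with fixed endpoints, to a path of bubbles.
\end{lemma}

\begin{proof}
By \eqref{first}, $F'(\V_\zeta)\varphi=\av{(k-c)P_\zeta\varphi}$. Since $k$ is not constant, this is positive for some $\varphi$. By \eqref{Fbubble} and continuity, there are $t_0,\nu>0$ such that
$$
F(\V_a+t\varphi)\ge\gamma(a)+\nu t\quad\mbox{for $a$ near $\zeta$ and }0\le t\le t_0 .
$$
We define the path in the coordinates $(a,t)$. First raise $t$ from $0$ to $t_0$ at $a=a_0^\zeta$. Then move $a$ along $I_0^\zeta\cup I_j^\zeta$. Finally lower $t$ to $0$ at $a=a_j^\zeta$. Shrinking $t$ to zero gives the homotopy.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
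We may assume that \eqref{circle} has a finite number $S$ of solutions. Fix any finite set of critical points of $\gamma$ in $\{\gamma\ge0\}$. Let $c_1>\dots>c_r\ge0$ be their critical values, and let $n_i$ be the sum of the multiplicities of those with value $c_i$. We must show that $n_1+\dots+n_r\le S$.

Choose $\delta>0$ such that $c_{i+1}+3\delta<c_i$ for $i<r$, and such that $F\ge c_i+3\delta$ on the $n_i$ paths $\pi_j^\zeta$ with $\gamma(\zeta)=c_i$. By \eqref{tube}, we can choose $\eta$ as in Proposition \ref{penal} and so small that
\begin{equation}\label{Z}
|F-\gamma\circ\ba|\le2\delta\quad\mbox{on }Z:=\{d<2\eta\}.
\end{equation}
Let $G$ be given by Proposition \ref{penal} with $b=2\delta$. Pick regular values $b_0\in(M,M+1)$ and $b_i\in(c_i+2\delta,c_i+3\delta)$ of $G$. Then $b_0>b_1>\dots>b_r>b$. Set
$$
\Omega_i:=\{G\ge b_i\},\qquad E_i:=H_1(\Omega_i,\Omega_0),
$$
and let $J_i:E_{i-1}\to E_i$ be induced by inclusion. The exact sequence of the triple $(\Omega_i,\Omega_{i-1},\Omega_0)$ gives $\dim\operatorname{coker}J_i\le\dim H_1(\Omega_i,\Omega_{i-1})$. Since $E_0=0$, it follows from \eqref{morse} that all the $E_i$ are finite-dimensional and
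\begin{equation}\label{count}
\dim E_r+\sum_{i=1}^{r-1}\dim\ker J_{i+1}=\sum_{i=1}^r\dim\operatorname{coker}J_i\le S .
\end{equation}

By property $(i)$, the $n_i$ paths associated with $c_i$ lie in $\Omega_i$, and all bubbles lie in $\Omega_0$. So these paths define classes in $E_i$. If $i<r$, then $\{F\ge c_i\}\subset\Omega_{i+1}$, and Lemma \ref{paths} shows that the classes belong to $\ker J_{i+1}$. In view of \eqref{count}, it remains to prove that they are linearly independent in $E_i$.

Let $A_i:=\{F>c_i+2\delta\}$. Since $G=F\le M$ on $\{d\ge\eta\}$, we have $\Omega_i\subset A_i\cup Z$ and $\Omega_0\subset Z$. By \eqref{Z}, $\ba$ maps $A_i\cap Z$ into $\{\gamma>c_i\}$. The sets $A_i$ and $Z$ are open, so excision gives a linear map
$$
E_i\longrightarrow H_1(A_i\cup Z,Z)\cong H_1(A_i,A_i\cap Z)\xrightarrow{\ \partial\ }H_0(A_i\cap Z)\xrightarrow{\ \ba_*\ }H_0(\{\gamma>c_i\}).
$$
Each path $\pi_j^\zeta$ with $\gamma(\zeta)=c_i$ lies in $A_i$, so its class is sent to $[a_j^\zeta]-[a_0^\zeta]$. These images are independent by Lemma \ref{forest}, and the proof is complete.
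\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\kappa'$ is integrable, $K=1+\e\kappa$ satisfies \eqref{H}. By \cite[Theorem 4.5 and Remark 4.9]{BCFP}, the hypotheses imply that $\nabla\Gamma_\kappa$ has Brouwer degree $-N$ on a large half-disk containing all its zeros. A critical point of multiplicity $m$ has index $-m$. So $\Gamma_K=1+\e\Gamma_\kappa\ge0$ has $N$ critical points counted with multiplicity, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{pert}}\label{s3}

We use a Lyapunov--Schmidt reduction, as in \cite{AAP99,BCFP}. Lemma \ref{hersch}, which does not rely on \eqref{H}, will keep the solutions from coalescing.

\begin{proof}[Proof of Theorem \ref{pert}]
After a translation and a dilation, we may assume that $(\xi_\star,\mu_\star)=(0,1)$. In this proof $\gamma$ is the harmonic extension of $k:=\kappa\circ\Psi^{-1}$, so $0$ is a critical point of $\gamma$ of multiplicity $m$. The functional associated with the curvature $1+\e k$ is
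$$
F_\e(v)=e^{-d(v)}\big(1+\e\av{kp_v}\big),
$$
and it is smooth in $(\e,v)$.

Let $W:=\{w\in\HH:w_{\pm1}=0\}$. Since $\V_a=2\Re(\bar az)+O(|a|^2)$ in $\HH$, the map $(a,w)\mapsto\V_a+w$ is a local diffeomorphism from $\D\times W$ to $\HH$ near the origin. On $W$,
$$
F_0''(0)[w,w]=-\sum_{|n|\ge2}(|n|-1)|w_n|^2\le-\tfrac12[w]^2 .
$$
By the implicit function theorem, for small $(\e,a)$ there is $w(\e,a)\in W$, depending smoothly on $(\e,a)$, such that $F_\e'(\V_a+w(\e,a))$ vanishes on $W$. Bubbles are critical for $F_0$, so $w(0,a)=0$ and $[w(\e,a)]\le C\e$. Critical points of
$$
\Phi_\e(a):=F_\e\big(\V_a+w(\e,a)\big)=1+\e\gamma(a)+\e^2\mathcal R(\e,a)
$$
give critical points of $F_\e$, and distinct points give distinct solutions. Here $\mathcal R$ is smooth.

Near the origin, $|\nabla\gamma(a)|\ge c|a|^m$ for some $c>0$. So, for a large fixed $C$ and small $\e$, we have $|\nabla\gamma|>\e|\nabla_a\mathcal R|$ on the boundary of $D_\e:=\{|a|<C\e^{1/m}\}$. Hence
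$$
\deg(\nabla\Phi_\e,D_\e,0)=\deg(\nabla\gamma,D_\e,0)=-m .
$$

We may assume that $\Phi_\e$ has finitely many critical points in $D_\e$. Let $a$ be one of them and let $v:=\V_a+w(\e,a)$. The space $\HH$ is the direct sum of $W$ and of the tangent plane to the surface $a\mapsto\V_a+w(\e,a)$. These two subspaces are orthogonal for $F_\e''(v)$, which is negative on $W$. By Lemma \ref{hersch}, $D^2\Phi_\e(a)$ has a positive eigenvalue. Solving for the corresponding variable reduces $\Phi_\e$ near $a$ to a function of one variable. So the index of $\nabla\Phi_\e$ at $a$ belongs to $\{-1,0,1\}$. The indices add up to $-m$, hence there are at least $m$ critical points in $D_\e$.

Finally, normalize $w=w(\e,a)$ by $\av w=0$. The solution on the circle is $\V_a+w-\log\ell$, where $\ell:=\av{(1+\e k)P_ae^w}=1+O(\e)$. Moreover,
$$
\Lambda w=P_a\big(\ell^{-1}(1+\e k)e^w-1\big)=O(\e)\quad\mbox{in }L^2,
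$$
so $\|w\|_\infty=O(\e)$. Since $\U_{1,0}+\V_a\circ\Psi=\U_{\mu,\xi}$ for $a=\Psi(\xi+i\mu)$, the theorem follows.
\end{proof}

\section{Examples and remarks}\label{s4}

Our examples are trigonometric polynomials on the circle, for which \eqref{circle} becomes an algebraic system. The identity \eqref{wr} below is a Wronskian relation. Wronskian pairs play a similar role for a planar Liouville equation in \cite{ALN24}.

\begin{lemma}\label{poly}
Let $k$ be a real trigonometric polynomial of degree $n\ge1$. The formula $v=-\log|Y|^2$ is a bijection between the solutions of \eqref{circle} and the polynomials $Y=\sum_{j=0}^nY_jz^j$ that have $Y_0>0$, have no zero in $\overline\D$, and satisfy
\begin{equation}\label{alg}
k_j=\sum_{l\ge0}(1-j-2l)\,Y_{l+j}\overline{Y_l}\quad\mbox{for }0\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
Solutions are smooth. For smooth $v$, the function $Y=\exp\big(-\frac12(v+i\tilde v)\big)$ extends holomorphically to $\D$, has no zero in $\overline\D$, and has $Y_0>0$. Since $\Lambda v=-2\Re(zY'/Y)$, equation \eqref{circle} is equivalent to
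\begin{equation}\label{wr}
k=|Y|^2-2\Re(\overline Y\,zY')\quad\mbox{on }\S^1 .
\end{equation}
For polynomials of degree at most $n$, this is \eqref{alg}. In general, \eqref{wr} can be written as
$$
-i\,\partial_\theta\Big(\frac{Y}{z\overline Y}\Big)=-\frac{k}{z\overline Y^{\,2}}.
$$
The right-hand side has no frequency above $n-1$, and so neither has $Y/(z\overline Y)$. Multiplying by $z\overline Y$, we see that $Y$ has no frequency above $n$.
\end{proof}

\begin{example}[Proposition \ref{sharp}$(a)$]
Let $f(0)=0$ and $f'(z)=z^N-2^{-N}$, and take $k=1+2\e\Re f$, of degree $n=N+1$. Its harmonic extension has $N$ critical points, all non-degenerate. For small $\e$ we have $k>0$, and Theorem \ref{main} gives $N$ solutions. We show that there are no others.

Write a solution of \eqref{alg} as $Y=Y_0(1-\bar az+\tau W)$, with $\tau=\e/Y_0^2$ and $W=\sum_{j=2}^nW_jz^j$. Then \eqref{alg} becomes
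\begin{equation}\label{sys}
\tau=\e\Big(1-|a|^2-\tau^2\sum_{j\ge2}(2j-1)|W_j|^2\Big),\qquad f'=-(z-a)W''+\tau\,\mathcal Q(W),
\end{equation}
where
$$
\mathcal Q(W):=\sum_{j\ge1}jz^{j-1}\sum_{l\ge2}(1-j-2l)W_{l+j}\overline{W_l}.
$$
The first equation gives $|a|<1$, $\tau\le\e$ and $\tau|W_j|\le1$. The second then bounds $W_n,W_{n-1},\dots,W_2$ in turn, uniformly in $\e$. Thus, as $\e\to0$, the triples $(a,W,\tau)$ can accumulate only at the $N$ points $(a_*,W_*,0)$ with $f'(a_*)=0$ and $W_*''=-f'/(z-a_*)$.

Since $W_*''(a_*)=-f''(a_*)\ne0$, the linear map $(\dot a,\dot W)\mapsto\dot aW_*''-(z-a_*)\dot W''$ is an isomorphism onto the polynomials of degree at most $n-1$. By the implicit function theorem, \eqref{sys} has only one solution near each of the $N$ points. Hence \eqref{circle} has exactly $N$ solutions for small $\e$.
\end{example}

\begin{example}[Proposition \ref{sharp}$(b)$]
For $\alpha\in(0,1)$ let
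$$
k=4\alpha-2-4\alpha\cos\theta+2\cos2\theta .
$$
Then $\gamma=4\alpha-2+2\Re(z^2-2\alpha z)$ has the critical point $z=\alpha$, with value $-2(1-\alpha)^2$, while $\max k\ge8\alpha$. The equations \eqref{alg} for $j=2$ and $j=1$ force $Y=Y_0(1-\alpha z-tz^2)$ with $t=Y_0^{-2}$. The equation for $j=0$ reads
$$
\frac{1-\alpha^2}{t}-3t=4\alpha-2 ,
$$
and its only positive root is $t=1-\alpha$. But then $Y(1)=0$, so \eqref{circle} has no solution. It remains to take $\alpha$ close to $1$.
\end{example}

\begin{example}[Proposition \ref{sharp}$(c)$]
The polynomial $Y=500+450z+10z^2+3z^3$ has no zero in $\overline\D$. By \eqref{alg}, $v=-\log|Y|^2$ solves \eqref{circle} with
$$
k=47155-2\Re\big(9120z+9050z^2+3000z^3\big)\ge4815 .
$$
The critical points of $\gamma$ are the zeros of $9120+18100z+9000z^2$. This polynomial has negative discriminant, so both of its zeros satisfy $|z|^2=9120/9000>1$. Thus $\gamma$ has no critical point in $\overline\D$.
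\end{example}

\begin{remark}
Example 5.3 of \cite{BCFP} includes a function $\kappa\ge0$ that corresponds on the circle, up to a rotation and a positive factor, to $1-\cos((N+1)\theta)$. Its harmonic extension has a single critical point, of multiplicity $N$, and the method of that paper gives no multiplicity there. Theorem \ref{main} gives $N$ distinct solutions for $K=1+\e\kappa$ and every $\e>0$. By Theorem \ref{pert}, $N$ distinct solutions bifurcate from one and the same bubble.
\end{remark}

\end{document}
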